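\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\GZ}{\Gamma_{\Z}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ov}{\overline}
\newcommand{\Lint}{L^{\mathrm{int}}}
\newcommand{\sm}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
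\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Symm}{Sym^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\U}{U}

\begin{document}

\title[Two Maass lifts and the Bloch--Kato conjecture]{The convolution of two
Maass lifts and the Bloch--Kato conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform of level $4$ and weight $k-1$, with $4\mid k$, and let
$\ell>k$ be prime. Under certain hypotheses, Klosin showed that
$L(\Symm f,k)$ forces congruences between the Maass lift of $f$ to $\U(2,2)$
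and forms which are not lifts. He deduced a lower bound for the Selmer group
of $\ad^0\rho_f(-1)$ over $\Q(i)$. We give a short proof of both results. The
two inner products in the argument are read off from a single formula for the
Rankin convolution of two Maass lifts, and a trace identity for $2\times2$
matrices replaces deformation theory.
\end{abstract}

\maketitle

\section{Introduction}

According to Bloch and Kato \cite{BK}, the $\ell$-adic valuation of a critical
$L$-value should measure the size of a Selmer group. Klosin \cite{K} proved an
inequality of this kind over $K=\Q(i)$ for the adjoint motive of a newform $f$
of level $4$ and weight $k-1$. Under hypotheses recalled below, it reads
\begin{equation}\label{main}
\ord_\lambda\Lint(\Symm f,k)-\ord_\lambda(\Lint_1\Lint_2)
\le\length\Sel(\ad^0\rho_f|_{G_K}(-1)).
\end{equation}
Here $\lambda\mid\ell$, and $\Lint_1,\Lint_2$ are consecutive critical values
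of the base change of $f$ to $K$, twisted by an auxiliary Hecke character
$\psi$. This paper gives a simpler proof of \eqref{main} and of the two
theorems behind it, \cite[Theorems 7.12 and 9.9]{K}.

We keep Klosin's plan, which descends from Ribet \cite{Ri} and parallels work
of Brown \cite{Br} and Katsurada \cite{Ka08} on Siegel modular forms. Let $F_f$
be the Maass lift of $f$. One constructs an integral form $\Xi$ for which
$\langle\Xi,F_f\rangle/\langle F_f,F_f\rangle$ has $L(\Symm f,k)$ in its
denominator. This gives a congruence, and the congruence gives cohomology
classes. In \cite{K} the norm $\langle F_f,F_f\rangle$ is found from the
Klingen and Borel Eisenstein series and inner products of Jacobi forms, while
$\langle\Xi,F_f\rangle$ is found from Shimura's theory of the standard
$L$-function. The later papers \cite{K15,BrK} also rely on that theory.

The main simplification is to build $\Xi$ from a second Maass lift, namely that
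of the CM form attached to $\psi$. The numerator is then a value, and the
denominator a residue, of the convolution of two Maass lifts. We compute this
convolution once, and all its local factors, including the one at $2$, come
from multiplying two geometric series. The Klingen and Borel Eisenstein series
and the standard $L$-function are no longer needed. Secondly, the Hecke
operator which removes the other Maass lifts from $\Xi$ is obtained from the
Cayley--Hamilton identity, where \cite{K} compares two universal deformation
rings. Finally, we write down the cocycles directly instead of quoting Urban's
lattice theorem \cite{Ur}. The matrix argument used for this is a special case
of the method of \cite{Ur} and \cite[Chapter 1]{BC}.

Like \cite{K}, we do not remove the auxiliary values from \eqref{main}, and in
the part on Selmer groups we assume the existence and irreducibility of
certain Galois representations. Two other hypotheses of \cite{K} become
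unnecessary: that $\ell$ not divide the size of a certain set of Hecke
characters, and that $\ad^0\ov\rho_f|_{G_K}$ be irreducible. The hypothesis
of \cite{K} at the prime $2$ needs a small correction, and can also be
dispensed with (Remark \ref{compare} and section \ref{two}).

The formula for $\langle F_f,F_f\rangle$ was also obtained by Ikeda \cite{Ik}
from work of Sugano \cite{Su}. The idea of deriving it from the convolution of
$F_f$ with itself and a mass formula is due to Katsurada \cite{Ka17}, who
treats every degree. Convolutions of two lifts to symplectic groups were
studied by Katsurada and Kim \cite{KK}. We use none of these formulae, and no
result first proved in \cite{K}.

Section \ref{notation} fixes notation and lists standard facts. The
convolution is computed in section \ref{convolution} and applied in sections
\ref{norm} and \ref{auxiliary}. The Hecke operator is constructed in section
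\ref{hecke}. The two main results are Theorem \ref{cong}, on congruences, and
Theorem \ref{selmer}, on Selmer groups. Inequality \eqref{main} is Corollary
\ref{final}.

\section{Notation and Terminology}\label{notation}

\subsection{Number fields and Hecke characters}
Put $K=\Q(i)$, $\chi=\left(\frac{-4}{\cdot}\right)$ and $e(z)=e^{2\pi iz}$.
Let $k\ge8$ be divisible by $4$ (there is no $f$ when $k=4$), let $\ell>k$ be
prime, and let $\epsilon$ be the $\ell$-adic cyclotomic character. We identify
$\ov\Q_\ell$ with $\C$ and write $x\sim y$ if $x$ is $y$ times an $\ell$-adic
unit. Thus $\Gamma(j)\sim1$ for $1\le j\le k$. Let $E/\Q_\ell$ be a
sufficiently large finite extension, with integers $\Oo$ and uniformizer
$\lambda$. A congruence without a stated modulus is modulo $\lambda$.

Fix an integer $u$ with $0\le u<k-6$ and put $m=k-u-2$, so that $4<m\le k-2$.
Let $\psi$ be a unitary Hecke character of $K$ with
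$\psi_\infty(z)=(z/|z|)^{-u}$ and conductor $\ff$ prime to $\ell$. Put
$\Psi(\fa)=\psi(\fa)\Nm\fa^{u/2}$. For $x\in\OK$ we have
$\Psi(x)=\psi_0(x)x^u$, where $\psi_0$ is a character modulo $\ff$, extended by
zero. We set $\Psi(0)=1$ if $\psi$ is trivial, and $\Psi(0)=0$ otherwise. In
\cite{K} our $u$ and $\psi$ are written $t+k$ and $\chi\omega$.

\subsection{Elliptic modular forms}
Let $\mN$ be the basis of newforms $g=\sum a_g(n)e(nz)$ of $S_{k-1}(4,\chi)$.
The form $g^\rho$ with conjugate coefficients has Galois representation
$\rho_g\otimes\chi$, and $\det\rho_g=\chi\epsilon^{k-2}$. The
\emph{parameters} $(\alpha_{p,1},\alpha_{p,2})$ of $g$ are the roots of
$X^2-a_g(p)X+\chi(p)p^{k-2}$ for odd $p$. For $p=2$ they are
$(a_g(2),\ov{a_g(2)})$, with product $2^{k-2}$. By \cite[Theorem 3.26]{Hi00},
on a decomposition group at $2$ we have
\begin{equation}\label{at2}
\rho_g\cong\xi_1\oplus\xi_2\chi,\qquad
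\xi_j\text{ unramified},\quad\xi_j(\Frob_2)=\alpha_{2,j}.
\end{equation}
By the same theorem, if $g$ is ordinary at $\ell$ then the constituents of
$\rho_g$ on inertia at $\ell$ are $1$ and $\epsilon^{k-2}$.

Throughout, $f=\sum a(n)e(nz)\in\mN$ is such that \emph{$\ov\rho_f|_{G_K}$ is
absolutely irreducible}. In particular
$\ov\rho_f\not\cong\ov\rho_f\otimes\chi$ and $f\neq f^\rho$. In terms of the
parameters of $f$, put
\begin{align*}
L(\Symm f,s)&=\prod_p\bigl[(1-\alpha_{p,1}^2p^{-s})(1-\chi(p)p^{k-2-s})
(1-\alpha_{p,2}^2p^{-s})\bigr]^{-1},\\
L(s,\Psi)&=\prod_p\prod_{\fp\mid p}\prod_{j=1}^2
\bigl(1-\Psi(\fp)\alpha_{p,j}^{\deg\fp}\Nm\fp^{-s}\bigr)^{-1}.
\end{align*}
Let $\Omega=\Omega_f^+\Omega_f^-$ be the product of the canonical periods
\cite{Va}. The normalized values of \cite{K} are
\[
\Lint(\Symm f,k)=\frac{\Gamma(k)L(\Symm f,k)}{\pi^{k+2}\Omega},\qquad
\Lint_j=\frac{\Gamma(u+j)L(u+j,\ov\Psi)}{\pi^{u+2j}\Omega}\quad(j=1,2).
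\]
The function $\Lambda(s,\Psi)=(2\pi)^{u-2s}\Gamma(s)\Gamma(s-u)L(s,\Psi)$
equals $\Lambda(k-1+u-s,\ov\Psi)$ times an epsilon factor. The base change of
$f$ is everywhere unramified, so at integers $s$ this factor is a product of
Gauss sums of conductor prime to $\ell$ and other $\ell$-adic units. Hence
\begin{equation}\label{fe}
\pi^{2u-4k+10}L(k-2,\Psi)L(k-3,\Psi)\sim\Omega^2\Lint_1\Lint_2.
\end{equation}

Consider the elements of the Hecke algebra of $S_{k-1}(4,\chi)$ over $\Oo$
which kill every $g\in\mN$ other than $f$. Their eigenvalues on $f$ form a
non-zero ideal $\eta\Oo$. For $f$ ordinary at $\ell$, Hida's theorem on
congruence modules \cite{Hi88}, which is also an input in \cite{K}, states that
\begin{equation}\label{hida}
\langle f,f\rangle\sim\eta\,\Omega,\qquad\text{where }
\langle f,g\rangle=\frac16\int_{\Gamma_0(4)\backslash\mathbf H}
f\ov g\,y^{k-3}dx\,dy.
\end{equation}

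\subsection{Hermitian modular forms}
Let $J=\sm0{-1_2}{1_2}0$ and
$\GZ=\{\gamma\in\GL_4(\OK):\gamma J\gamma^*=J\}$. For $\gamma=\sm ABCD$ and
$Z=X+iY$, with $X,Y$ hermitian and $Y>0$, put
\[
(F|_l\gamma)(Z)=\det(CZ+D)^{-l}F((AZ+B)(CZ+D)^{-1}).
\]
Let $\Gamma_\infty\subset\GZ$ be the subgroup $C=0$. Write $M_k\supset S_k$ for
the modular and cusp forms of weight $k$ on $\GZ$, and put
$\langle F,F'\rangle=\int F\ov{F'}\det Y^{k-4}dX\,dY$, integrated over a
fundamental domain. Fourier expansions $F=\sum c_F(T)e(\tr TZ)$ run over the
semi-definite elements of
\[
\mS=\left\{\sm nt{\ov t}r:n,r\in\Z,\ t\in\tfrac12\OK\right\}.
\]
Put $\Delta(T)=4\det T$. This integer is never $1$ modulo $4$. We write
$d\mid T$ if $T/d\in\mS$. The symbol $\sum_{[T]}$ denotes a sum over positive
definite $T\in\mS$ modulo $\GL_2(\OK)$, and $\Aut T$ is the stabilizer of $T$.

A form is \emph{integral} if its Fourier coefficients lie in $\Oo$. The
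$q$-expansion principle \cite[section 8.4]{Hi04} states that if $F$ is an
integral form of weight $l$ on a principal congruence subgroup of level prime
to $\ell$, then $F|_l\gamma$ is integral for all $\gamma\in\GZ$. We also use
the classical integral
\begin{equation}\label{gamma}
\int_{Y>0}e^{-\tr TY}\det Y^{s-2}dY=\pi\Gamma(s)\Gamma(s-1)\det T^{-s}
\qquad(s>1).
\end{equation}
Finally, Rankin's method gives, for an arbitrary $F\in S_k$,
\begin{equation}\label{rankin}
\res_{s=k}\sum_{[T]}\frac{|c_F(T)|^2}{|\Aut T|\,\Delta(T)^s}\sim
\frac{\pi^{2k+2}L(2,\chi)}{\zeta(4)L(3,\chi)}\langle F,F\rangle.
\end{equation}
This is a restatement of the residue of the Siegel Eisenstein series
\cite[Theorem 19.7]{Sh97}; the constant is recorded in
\cite[Proposition 3.1]{Ka17}.

\section{The convolution of two Maass lifts}\label{convolution}

We now evaluate the Dirichlet series from which both inner products will be
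obtained.

\subsection{Maass lifts}
For a pair $x=(x_1,x_2)$ and $\delta=\pm1$, put
\[
h_r(x)=\sum_{j=0}^rx_1^jx_2^{r-j},\qquad
w^\delta_0(x)=1,\qquad w^\delta_r(x)=x_1^r-\delta x_2^r\quad(r>0).
\]
Let $\alpha=(\alpha_p)$ be any family of pairs of complex numbers indexed by
the primes. Let $\nu_\alpha$ be the completely multiplicative function with
$\nu_\alpha(2)=2\alpha_{2,1}\alpha_{2,2}$ and
$\nu_\alpha(p)=\chi(p)p\,\alpha_{p,1}\alpha_{p,2}$ for odd $p$. For $n=2^rn'$
with $n'$ odd, and for $T>0$, define
\[
A_\alpha(n)=w_r^{\chi(n')}(\alpha_2)\prod_{p^j\|n'}h_j(\alpha_p),\qquad
c_\alpha(T)=\sum_{d\mid T}\nu_\alpha(d)A_\alpha(\Delta(T)/d^2).
\]

Suppose that $\alpha$ consists of the parameters of $g\in\mN$. Then
$\nu_\alpha(d)=d^{k-1}$. Moreover $A_\alpha(n)$ is $a_g(n)-\ov{a_g(n)}$ for
even $n$, and half of that for $n\equiv3\pmod4$. So
$F_g=\sum_{T>0}c_\alpha(T)e(\tr TZ)$ is the Maass lift of $g$; the
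normalization of \cite{K} differs by the unit $-2i$. The coefficients of $F_g$
are integral and purely imaginary, and $F_{g^\rho}=-F_g$. By
\cite{Ko,Kr,Gr}, the $F_g$ are Hecke eigenforms in $S_k$ which span the Maass
space, and the orthogonal complement of this space is Hecke stable.

\subsection{Two lemmas}
Let $H(n)$ be the sum of $1/|\Aut T|$ over the classes $[T]$ with
$\Delta(T)=n$. The following is a standard case of the mass formula.

\begin{lemma}\label{mass}
If $n=2^rn'$ with $n'$ odd, then
\[
96H(n)=(2^r-\chi(n'))\prod_{p^j\|n'}h_j(p,\chi(p)).
\]
\end{lemma}

\begin{proof}
In coordinates $\Delta$ is the form $4x_1x_2-x_3^2-x_4^2$. It is alone in its
genus, because its rescaled dual $x_1x_2-x_3^2-x_4^2$ splits off a hyperbolic
plane. The group $\GL_2(\OK)$ maps onto a subgroup of finite index in its
automorphism group. By Siegel's theorem \cite{Si}, $H(n)$ is therefore a
constant times $n\prod_p\delta_p(n)$, where $\delta_p(n)$ is the local density
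of $\Delta=n$.

For $(h,c)=1$, the Gauss sum $\sum_{T\bmod c}e(h\Delta(T)/c)$ is $\chi(c)c^2$
for odd $c$, zero for $c=2$, and $-8i\chi(h)c^2$ for $c=2^j\ge4$. Multiplying
by $c^{-4}e(-hn/c)$ and summing over $h$ and over the powers $c$ of $p$ gives
\[
\delta_2(n)=1-\frac{\chi(n')}{2^r},\qquad
\delta_p(n)=\Bigl(1-\frac{\chi(p)}{p^2}\Bigr)
\sum_{j=0}^{\ord_pn}\frac{\chi(p)^j}{p^j}\quad(p\text{ odd}).
\]
The constant is fixed by $n=4$. There the only class is that of $1_2$, which
has $32$ automorphisms.
\end{proof}

For pairs $x,y$ put $\mu=x_1x_2y_1y_2$ and
\[
P_+(X)=(1-x_1y_1X)(1-x_2y_2X),\qquad P_-(X)=(1-x_1y_2X)(1-x_2y_1X).
\]
In the next lemma the sums run over $a,b\ge0$ with $a\equiv b\pmod2$, and
\[
r=\min(a,b),\qquad M_{a,b}=(x_1x_2XY)^{(b-r)/2}(y_1y_2XY)^{(a-r)/2}.
\]

\begin{lemma}\label{local}
We have
\begin{align}
\frac{\sum M_{a,b}\,w_a^\delta(x)w_b^\delta(y)(X^r-\delta Y^r)}
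{(1-\mu X^2)(1-\mu Y^2)}
&=\frac1{P_+(X)P_-(Y)}-\frac\delta{P_-(X)P_+(Y)},\label{loc2}\\
\frac{\sum M_{a,b}\,h_a(x)h_b(y)h_r(X,Y)}{(1-\mu X^2)(1-\mu Y^2)}
&=\frac{1-\mu XY}{P_+(X)P_-(X)P_+(Y)P_-(Y)}.\label{locp}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity we may assume $x_1x_2=y_1y_2=1$. Then
$(1-X^2)/P_\pm(X)=\sum_{i\in\Z}X^{|i|}(x_1y_1^{\pm1})^i$. So the right side of
\eqref{loc2}, multiplied by $(1-X^2)(1-Y^2)$, is
\[
\sum_{i,j\in\Z}\bigl(X^{|i|}Y^{|j|}-\delta X^{|j|}Y^{|i|}\bigr)
x_1^{i+j}y_1^{i-j}.
\]
Put $a=|i+j|$ and $b=|i-j|$. The bracket is $M_{a,b}(X^r-\delta Y^r)$ if
$(i+j)(i-j)\ge0$, and $-\delta$ times this otherwise. Collecting the terms with
given $a,b$ proves \eqref{loc2}.

For \eqref{locp}, take $\delta=1$, so that the terms with $r=0$ vanish. Replace
$(a,b)$ by $(a+1,b+1)$, divide by $(x_1-x_2)(y_1-y_2)(X-Y)$, and use
\[
P_-(X)P_+(Y)-P_+(X)P_-(Y)=(x_1-x_2)(y_1-y_2)(X-Y)(1-\mu XY).\qedhere
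\]
\end{proof}

Formula \eqref{locp} is Littlewood's Cauchy identity for $\mathrm O(4)$
\cite{Li}.

\subsection{The convolution formula}
Given two families $\alpha,\beta$, let $\mu_p$ and $P_{p,\pm}$ be the
quantities above for $x=\alpha_p$ and $y=\beta_p$. Put $P_p=P_{p,+}P_{p,-}$ and
\[
L_+(s)^{-1}=P_{2,+}(2^{-s})\prod_{p>2}P_p(p^{-s}),\qquad
L_-(s)^{-1}=P_{2,-}(2^{-s})\prod_{p>2}P_p(\chi(p)p^{-s}).
\]

\begin{prop}\label{conv}
The Dirichlet series
$\displaystyle R_{\alpha,\beta}(s)=\sum_{[T]}
\frac{c_\alpha(T)c_\beta(T)}{|\Aut T|\,\Delta(T)^s}$ equals
\[
\frac{L_+(s-1)L_-(s)-L_-(s-1)L_+(s)}{96}
\prod_p(1-\mu_pp^{-2s})(1-\chi(p)\mu_pp^{1-2s}).
\]
\end{prop}

\begin{proof}
Write the divisors of $T$ occurring in $c_\alpha(T)$ and $c_\beta(T)$ as $dv$
and $dw$ with $(v,w)=1$. Then $T=dvwT'$ with $T'\in\mS$. Putting
$n=\Delta(T')$, we get
\begin{equation}\label{multiple}
R_{\alpha,\beta}(s)=\sum_d\frac{\nu_\alpha(d)\nu_\beta(d)}{d^{2s}}
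\sum_{(v,w)=1}\frac{\nu_\alpha(v)\nu_\beta(w)}{(vw)^{2s}}
\sum_n\frac{H(n)A_\alpha(nw^2)A_\beta(nv^2)}{n^s}.
\end{equation}
At a prime $p$ put $X=p^{1-s}$. Put $Y=\chi(p)p^{-s}$ if $p$ is odd and
$Y=2^{-s}$ if $p=2$. The sum over $d$ has Euler factor $(1-\mu_pX^2)^{-1}$. The
$p$-parts of $(n,v,w)$ correspond bijectively to the pairs
$a=\ord_p(nw^2)$, $b=\ord_p(nv^2)$ of equal parity. Here $r=\ord_pn$, and the
middle fraction in \eqref{multiple} contributes $M_{a,b}$.

Insert Lemma \ref{mass}, and sum first over the $2$-parts by \eqref{loc2} with
$\delta=\chi(n')$. This leaves two terms. In the first, the sum over the odd
parts is the product of the series in \eqref{locp}, and we obtain
$L_+(s-1)L_-(s)$. The second has the extra factor $\chi(n')$, which replaces
$(X,Y)$ by $(\chi(p)X,\chi(p)Y)$ at each odd $p$, and we obtain
$L_-(s-1)L_+(s)$. In both terms the remaining factors are $1-\mu_pY^2$ for all
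$p$ and $1-\mu_pXY$ for odd $p$.
\end{proof}

\section{The Petersson norm of a Maass lift}\label{norm}

From now on $\alpha$ denotes the parameters of $f$. The first application of
Proposition \ref{conv} has $\beta=\alpha$.

\begin{prop}\label{FF}
$\langle F_f,F_f\rangle\sim\pi^{-k-2}\langle f,f\rangle L(\Symm f,k)$.
\end{prop}

\begin{proof}
Here $\mu_p=p^{2k-4}$ and $L_+(s)=L(\Symm f,s)L(s-k+2,\chi)$. The functions
$L_+$ and $L_-$ are the elliptic Rankin--Selberg series
\[
\frac{\zeta(2s-2k+4)(1-2^{2k-4-2s})}{1-\ov{a(2)}a_g(2)2^{-s}}
\sum_n\frac{a(n)\ov{a_g(n)}}{n^s}
\]
for $g=f^\rho$ and $g=f$ respectively. By Rankin's theorem the last sum has at
most a simple pole at $s=k-1$, with residue
$3(4\pi)^{k-1}\langle f,g\rangle/(\pi\Gamma(k-1))$. So $L_+$ is regular at
$k-1$, and $\res_{s=k-1}L_-(s)\sim\pi^k\langle f,f\rangle$. Proposition
\ref{conv} gives
\[
\res_{s=k}R_{\alpha,\alpha}(s)\sim
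\frac{\pi^k\langle f,f\rangle L(\Symm f,k)L(2,\chi)}{\zeta(4)L(3,\chi)}.
\]
Since $c_\alpha(T)^2=-|c_\alpha(T)|^2$, we conclude by \eqref{rankin}.
\end{proof}

\section{Hecke operators}\label{hecke}

Here we find an integral operator which separates $F_f$ from the other Maass
lifts at the cost of the factor $\eta$.

\subsection{Operators at split primes}
Let $p=\varpi\ov\varpi\ne\ell$ be a split prime. Let $t_\varpi$ be the Hecke
operator on $M_k$ attached to $\diag(1,\varpi,p,\varpi)$, scaled so that
\[
c_{t_\varpi F}(T)=\sum_A
\bigl(c_F(A^*TA)+p^{k-2}c_F(A^{-1}TA^{*-1})\bigr).
\]
The sum is over the $p+1$ lattices $A\OK^2\subset\OK^2$ with quotient
$\OK/\varpi$. This operator preserves integrality, and its adjoint is
$t_{\ov\varpi}$. By Gritsenko \cite[section 3]{Gr},
\begin{equation}\label{eigen}
t_\varpi F_g=(1+p)a_g(p)F_g\qquad(g\in\mN).
\end{equation}
This eigenvalue is real. The map
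$\Phi F=\sum_nc_F(\diag(n,0))e(nz)$ sends $M_k$ to $M_k(\SL_2(\Z))$ and has
kernel $S_k$. Taking $T=\diag(n,0)$ above gives
\begin{equation}\label{phi}
\Phi\,t_\varpi=(T_p+p+p^{k-2})\,\Phi.
\end{equation}

\subsection{Isolating $F_f$}

\begin{prop}\label{isolate}
There is a polynomial $t$ in the $t_\varpi$, with coefficients in $\Oo$, such
that $tM_k\subset S_k$, $tF_f=\eta F_f$, and $tF_g=0$ for $g\ne f,f^\rho$.
\end{prop}

\begin{proof}
Let $\mG$ be the set of $g\in\mN$ whose eigenvalues \eqref{eigen} are all
congruent to those of $f$. The vectors $((1+p)a_g(p))_{g\in\mG}$ generate a
complete local $\Oo$-algebra $\mathcal A\subset\Oo^{\mG}$. For
$\sigma\in G_\Q$ put $\tau(\sigma)=(\tr\rho_g(\sigma))_{g\in\mG}$. The
Cayley--Hamilton theorem gives
\begin{equation}\label{CH}
\tau(\sigma)\tau(\sigma')=\tau(\sigma\sigma')+
(\chi\epsilon^{k-2})(\sigma')\,\tau(\sigma\sigma'^{-1}).
\end{equation}

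Let $\sigma\in G_K$. By Chebotarev's theorem
$(1+\epsilon(\sigma))\tau(\sigma)\in\mathcal A$, so
$\tau(\sigma)\in\mathcal A$ if $\epsilon(\sigma)\not\equiv-1$. If
$\epsilon(\sigma)\equiv-1$, choose $\sigma'\in G_K$ with $\epsilon(\sigma')=2$
and apply \eqref{CH} to the pair $\sigma\sigma'^{-1},\sigma'$. This expresses
$\tau(\sigma)$ through elements at which $\epsilon\equiv2,-\frac12,-\frac14$.
Thus $\tau(G_K)\subset\mathcal A$. By \eqref{CH} again,
$\tau(\sigma)\tau(\sigma')\in\mathcal A$ whenever $\sigma,\sigma'\notin G_K$.

Since $\ov\rho_f\not\cong\ov\rho_f\otimes\chi$, there is $\sigma_0\notin G_K$
with $\tr\rho_f(\sigma_0)$ a unit. As $\tau(\sigma_0)^2\in\mathcal A$, we have
$\tr\rho_g(\sigma_0)\equiv\pm\tr\rho_f(\sigma_0)$ for $g\in\mG$. The plus sign
holds for exactly one of $g,g^\rho$. Let $\mG_0$ be the set of forms with the
plus sign, and project everything to $\Oo^{\mG_0}$. By Hensel's lemma the image
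$\mathcal A_0$ of $\mathcal A$ contains the unit $\tau(\sigma_0)$, and so it
contains $\tau(G_\Q)$.

Hence $\mathcal A_0$ contains the image of $T_p$ for $p\nmid2\ell$. It also
contains that of $T_2$, since by \eqref{at2} the number $2a_g(2)$ is the sum of
the traces of two Frobenius lifts with opposite values of $\chi$. By Sturm's
bound \cite{St}, the elliptic Hecke algebra is spanned by the $T_n$ with
$n\le(k-1)/2<\ell$. So $\mathcal A_0$ contains the image of this whole algebra.
By the definition of $\eta$, some polynomial $t_0$ in the $t_\varpi$ therefore
acts by $\eta$ on $F_f$ and kills $F_g$ for $g\in\mG\setminus\{f,f^\rho\}$.

Finitely many eigenvalue systems remain. They are $(1+p)a_g(p)$ for
$g\notin\mG$, and $a_h(p)+p+p^{k-2}$ for the normalized eigenforms
$h\in M_k(\SL_2(\Z))$. None is congruent to the system of $F_f$. In the second
case this follows from the Brauer--Nesbitt theorem, because
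$\ov\rho_f\oplus\ov\rho_f(1)$ has no one-dimensional constituent on $G_K$. For
each remaining system choose $p$ at which its value $\theta$ differs from
$(1+p)a(p)$ by a unit, and multiply $t_0$ by
$(t_\varpi-\theta)/((1+p)a(p)-\theta)$. By \eqref{eigen} and \eqref{phi}, the
product has the required properties.
\end{proof}

\section{The auxiliary form}\label{auxiliary}

In this section $f$ is ordinary at $\ell$. We construct $\Xi$ and compute
$\langle\Xi,F_f\rangle$ by a second application of Proposition \ref{conv}.

\subsection{The Maass lift of a CM form}

\begin{lemma}\label{q}
There is an inert prime $q\nmid\ell\,\Nm\ff$ such that
\[
a(q)(q-1)(1+\psi_0(q)q^{1-m})\sim1.
\]
\end{lemma}

\begin{proof}
View $\psi_0|_\Z$ as a character of $G_\Q$. If there is no such $q$, then
$(1-\chi)(1-\epsilon)(1+\psi_0\epsilon^{1-m})\tr\ov\rho_f=0$ by Chebotarev's
theorem. Expand the product. By linear independence of characters, $\ov\rho_f$
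is isomorphic to one of the seven other twists that appear. The twist by
$\chi$ is excluded. On inertia at $\ell$ the others are twists by $\epsilon^j$
with $0<|j|<k-2$. An isomorphism would give
$\{j,j+k-2\}\equiv\{0,k-2\}$, and so $j\equiv k-2\equiv-j\pmod{\ell-1}$. This
is impossible, since $0<k-2-|j|<\ell-1$.
\end{proof}

Fix such a $q$ and put $N=q(\Nm\ff)^2$. On rational integers we now regard
$\psi_0$ as a Dirichlet character modulo $N$; the function $\Psi$ is unchanged.
Write $Z=\sm zw{w'}{z'}$, and consider
\[
\varphi(z,w,w')=\frac12\sum_{x\in\OK}\ \sum_{t\in\frac x2+\OK}
\Psi(x)\,e\bigl((|t|^2+\tfrac q4|x|^2)z+\ov tw+tw'\bigr).
\]
As $q\equiv3\pmod4$, the quaternary form $|t|^2+\frac q4|x|^2$ is integral, of
level $q$ and determinant $q^2$. The polynomial $x^u$ is spherical and does not
involve $t$. By the transformation law of theta series
(\cite[Proposition 2.1]{Sh73}, \cite[\S7]{EZ}), an element
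$\sm abcd\in\Gamma_0(N)$ carries the partial sum over a class $h$ modulo
$\Nm\ff$ to the partial sum over $ah$. So $\varphi$ is a Jacobi form on
$\Gamma_0(N)$ of weight $u+2$, index $1$ and character $\psi_0(d)$.

The coefficient of $e(nz+\ov tw+tw')$ in $\varphi$ depends only on
$\Delta=4(n-|t|^2)$; call it $B(\Delta)$. Indeed $B(0)=\Psi(0)/2$, and for
$\Delta>0$ it is $\sum_{\Nm\fa=\Delta/q}\Psi(\fa)$ if $\Delta$ is odd and twice
that sum if $\Delta$ is even. Define the integral series
\[
G=\frac{q-1}{24}B(0)+\sum_{T\ge0,\ T\ne0}\ \sum_{d\mid T}
\psi_0(d)d^{u+1}B(\Delta(T)/d^2)\,e(\tr TZ).
\]
Let $\Gamma'$ be the group of $\gamma\in\GZ$ with $\det\gamma=1$ and
$C\equiv0\pmod N$, and put $\Gamma'_\infty=\Gamma'\cap\Gamma_\infty$. On
$\Gamma'$ we have $\det D\in\Z$, because $\det\gamma=\det D/\ov{\det D}$.

\begin{lemma}\label{G}
$G|_{u+2}\gamma=\psi_0(\det D)G$ for $\gamma\in\Gamma'$.
\end{lemma}

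\begin{proof}
This is Maass's argument; for versions with level see \cite{Ib,BeK,Vu}. The
formula holds on $\Gamma'_\infty$, since the coefficients of $G$ are invariant
under $\GL_2(\OK)$ and $\psi_0(-1)=(-1)^u$. For $r>0$, the coefficient of
$e(rz')$ in $G$ is
\[
\sum_{ad=r}\psi_0(a)a^{u+1}d^{-1}\sum_{b\bmod d}
\varphi\Bigl(\frac{az+b}d,aw,aw'\Bigr).
\]
This is the image of $\varphi$ under the Hecke operator $V_r$
\cite[\S4]{EZ}, a Jacobi form of index $r$ with the same weight and character.
The coefficient for $r=0$ vanishes unless $\psi$ is trivial, and in that case
it is an Eisenstein series of weight $2$ on $\Gamma_0(q)$. So the formula also
holds on $\Gamma_0(N)$, embedded in rows and columns $1,3$.

It remains to see that these two subgroups generate $\Gamma'$. The group they
generate contains, by conjugation, the copy of $\Gamma_0(N)$ in rows and
columns $2,4$. It also contains all $\sm10{NS}1$ with $S\in\Her_2(\OK)$,
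because these $S$ are spanned by the $vv^*$ with $v$ primitive.

Let $(c_1,c_2,d_1,d_2)$ be the last row of an element of $\Gamma'$. We simplify
it by right multiplication. Using $\SL_2(\OK)$, make $d_1=0$. Then $d_2$ is
prime to $N$, and $c_2/d_2\in\Q$ by unitarity. So the second copy of
$\Gamma_0(N)$ makes $c_2=0$. A translation changes the row to
$(c_1,0,c_1,d_2)$. As $c_1$ and $d_2$ are coprime, $\SL_2(\OK)$ changes this to
$(*,*,0,1)$, and some $\sm10{NS}1$ then gives $(0,0,0,1)$. In a matrix with
this last row, rows and columns $1,3$ form an element of $\Gamma_0(N)$.
Dividing by it leaves an element of $\Gamma'_\infty$.
\end{proof}

\begin{lemma}\label{value}
The following sum converges absolutely, and
\[
\sum_{[T]}\frac{c_G(T)\ov{c_{F_f}(T)}}{|\Aut T|\,\Delta(T)^{k-2}}\sim
\frac{L(k-2,\Psi)L(k-3,\Psi)}{L(m,\psi_0)L(m-1,\chi\psi_0)}.
\]
\end{lemma}

\begin{proof}
Put $\beta_p=(\Psi(\fp),\Psi(\ov\fp))$ if $p=\fp\ov\fp$ is split or ramified,
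and $\beta_p=(\sqrt{\Psi(p)},-\sqrt{\Psi(p)})$ if $p\ne q$ is inert. Put
$\beta_q=(\kappa,0)$, where $\kappa^2=\Psi(q)$. Then
$\nu_\beta(d)=\psi_0(d)d^{u+1}$. Also $A_\beta(n)=\kappa B(n)$ for
$n\not\equiv1\pmod4$. Indeed, both sides vanish unless the prime-to-$q$ part of
$n$ is a norm, and then $\chi(n')=(-1)^{\ord_qn}$. Both sides vanish again if
$\ord_qn$ is even, and they agree by definition if it is odd. So the sum in
question is $-\kappa^{-1}R_{\alpha,\beta}(k-2)$.

Up to factors $n^{o(1)}$, the numbers $H(n)$, $A_\alpha(n)$, $A_\beta(n)$ are
bounded by $n$, $n^{(k-2)/2}$, $n^{u/2}$. As $u<k-6$, the series
\eqref{multiple} and the Euler products in Proposition \ref{conv} converge
absolutely at $s=k-2$. At this point $\mu_pp^{-2s}=\psi_0(p)p^{-m}$, which
gives the denominator in the lemma.

Away from $q$, both $L_+(s)$ and $L_-(s)$ have the Euler factors of
$L(s,\Psi)$. Put $Q(x)=1-a(q)x-q^{k-2}x^2$ and $x=\kappa q^{-s}$. At $q$ these
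three functions have the factors $Q(x)^{-1}$, $Q(-x)^{-1}$ and
$(Q(x)Q(-x))^{-1}$. Hence $L_+(s-1)L_-(s)-L_-(s-1)L_+(s)$ is
$L(s-1,\Psi)L(s,\Psi)$ times
\[
Q(-qx)Q(x)-Q(qx)Q(-x)=2a(q)(q-1)x(1+q^{k-1}x^2).
\]
At $s=k-2$ this is a unit, by Lemma \ref{q}.
\end{proof}

\subsection{An Eisenstein series}
Since $m>4$, the series
\[
\mE(Z)=\frac{L(m,\psi_0)L(m-1,\chi\psi_0)}{\pi^{2m-1}}
\sum_{\Gamma'_\infty\backslash\Gamma'}\psi_0(\det D)\det(CZ+D)^{-m}
\]
converges absolutely \cite{Bra}.

We recall the Siegel series. For a hermitian matrix $S$ put
$d(S)=[S\OK^2+\OK^2:\OK^2]^{1/2}$, and similarly over $K_p=K\otimes\Q_p$. Let
$e_p$ be the character of $\Q_p/\Z_p$ which agrees with $e$ on $\Z[1/p]$. For
non-singular $T\in\mS\otimes\Z_p$,
\[
\sum_{S\in\Her_2(K_p)/\Her_2(\Oo_{K,p})}e_p(\tr TS)X^{\ord_pd(S)}
=(1-X)(1-\chi(p)pX)\,b_p(T,X).
\]
Here $b_p(T,X)\in\Z[X]$, and for a global $T$ it is $1$ for almost all $p$
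\cite[Theorem 13.6]{Sh97}. By \cite[\S2]{Ik},
\begin{equation}\label{siegel}
b_p(T,X)=\pm(p^2X)^{\ord_p\Delta(T)}\,b_p(T,p^{-4}X^{-1}).
\end{equation}

\begin{lemma}\label{E}
$\mE|_mJ$ is integral.
\end{lemma}

\begin{proof}
As $\OK$ is principal, $\gamma\mapsto S=-D^{-1}C$ identifies
$\Gamma'_\infty\backslash\Gamma'$ with the set of $S\in\Her_2(K)$ which are
divisible by $N$ at each $p\mid N$, and $\det D=\pm d(S)$. The sum defining
$\mE|_mJ$ is therefore $\sum_S\psi_0(d(S))d(S)^{-m}\det(Z+S)^{-m}$. Poisson
summation and \eqref{gamma} give
\[
\sum_{S\in N\Her_2(\OK)}\det(Z+S)^{-m}=
\frac{(2\pi i)^{2m}}{4N^4\pi\Gamma(m)\Gamma(m-1)}
\sum_{0<T\in N^{-1}\mS}\det T^{m-2}e(\tr TZ).
\]
The remaining sum over $S$ modulo $N\Her_2(\OK)$ is the product of the Siegel
series at the primes $p\nmid N$. So the $T$-th coefficient of $\mE|_mJ$ is a
unit times
\[
\det T^{m-2}\prod_{p\nmid N}b_p(T,\psi_0(p)p^{-m}).
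\]
The factors with $p\ne\ell$ lie in $\Oo$. By \eqref{siegel}, the rest of this
expression is a unit times $b_\ell(T,\psi_0(\ell)^{-1}\ell^{m-4})\in\Oo$.
\end{proof}

\subsection{The inner product}
By Lemma \ref{G}, the product $G\mE$ is invariant under $\Gamma'$ in weight
$k$. Define
\[
\Xi=\sum_{\gamma\in\Gamma'\backslash\GZ}(G\mE)|_k\gamma\in M_k.
\]

\begin{prop}\label{Xi}
The form $\Xi$ is integral, and
$\langle\Xi,F_f\rangle\sim\Omega^2\Lint_1\Lint_2$.
\end{prop}

\begin{proof}
Integrality follows from the $q$-expansion principle, applied to $G$ and to
$\mE|_mJ$. By Lemma \ref{G},
\[
\Xi=\pi^{1-2m}L(m,\psi_0)L(m-1,\chi\psi_0)
\sum_{\gamma\in\Gamma'_\infty\backslash\GZ}G|_k\gamma.
\]
We may unfold this against $F_f$, since $m>4$ and $F_f$ is cuspidal. Note that
$[\Gamma_\infty:\Gamma'_\infty]=2$. Integrate over $X$, and then over $Y$ by
\eqref{gamma} with $s=k-2$. Up to a unit, the unfolded integral is
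$\pi^{5-2k}$ times the sum in Lemma \ref{value}. Hence
\[
\langle\Xi,F_f\rangle\sim\pi^{6-2k-2m}L(k-2,\Psi)L(k-3,\Psi).
\]
As $6-2k-2m=2u-4k+10$, the result follows from \eqref{fe}.
\end{proof}

\section{Congruence}

\subsection{Main congruence result}
The preceding sections combine to give \cite[Theorem 7.12]{K}.

\begin{thm}\label{cong}
Let $4\mid k$ and let $\ell>k$ be prime. Let $f\in\mN$ be ordinary at $\ell$,
with $\ov\rho_f|_{G_K}$ absolutely irreducible. Let $\psi$ be a Hecke character
of $K$ of conductor prime to $\ell$ and infinity type $(z/|z|)^{-u}$, where
$0\le u<k-6$. Suppose that
\[
n:=\ord_\lambda\Lint(\Symm f,k)-\ord_\lambda(\Lint_1\Lint_2)>0.
\]
Then some $F'\in S_k$ orthogonal to the Maass space satisfies
$F'\equiv F_f\pmod{\lambda^n}$.
\end{thm}

\begin{proof}
By Propositions \ref{FF} and \ref{Xi} and formula \eqref{hida},
\[
C:=\eta\,\frac{\langle\Xi,F_f\rangle}{\langle F_f,F_f\rangle}\sim
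\frac{\Lint_1\Lint_2}{\Lint(\Symm f,k)}\sim\lambda^{-n}.
\]
Take $t$ as in Proposition \ref{isolate} and put $F'=F_f-C^{-1}t\Xi$. Since
$t\Xi$ is an integral cusp form, $F'\in S_k$ and
$F'\equiv F_f\pmod{\lambda^n}$. By adjointness and \eqref{eigen}, every
$F\in M_k$ satisfies $\langle tF,F_f\rangle=\eta\langle F,F_f\rangle$, and
$\langle tF,F_g\rangle=0$ for $g\ne f,f^\rho$. The first identity gives
$\langle F',F_f\rangle=0$. The second shows that $F'\in tM_k$ is orthogonal to
the remaining $F_g$.
\end{proof}

\subsection{The CAP ideal}
Let $\T^{\mathrm h}$ be any finite $\Oo$-algebra of Hecke operators on $S_k$
which contains the $t_\varpi$ and preserves integrality. The algebra used in
\cite{K}, generated by the standard integrally normalized double cosets, is one
choice. The \emph{CAP ideal} is the image of the annihilator of $F_f$ in the
quotient of $\T^{\mathrm h}$ that acts faithfully on the orthogonal complement
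of the Maass space. The quotient by the CAP ideal is $\Oo/\lambda^r$ for some
$0\le r\le\infty$.

\begin{cor}\label{cap}
Under the hypotheses of Theorem \ref{cong}, $r\ge n$.
\end{cor}

\begin{proof}
We may assume that $r$ is finite. Some element of $\T^{\mathrm h}$ kills $F_f$
and multiplies $F'$ by $\lambda^r$. Applying it to the congruence gives
$0\equiv\lambda^rF'\equiv\lambda^rF_f\pmod{\lambda^n}$. But the coefficient of
$F_f$ at any $T$ with $\Delta(T)=q$ is the unit $a(q)$.
\end{proof}

\section{Galois representations and Selmer groups}

\subsection{Selmer group}
Let $\rho_1=\rho_f|_{G_K}$ and $\rho_2=\rho_1(1)$, realized over $\Oo$. They
are unramified outside $\ell$, by \eqref{at2}. Their reductions are not
isomorphic, since the determinants differ. Put
\[
\widetilde W=\Hom(\rho_2,\rho_1)\otimes E/\Oo=W\oplus E/\Oo(-1),\qquad
W=\ad^0\rho_1(-1)\otimes E/\Oo.
\]
For each of these modules, $\Sel$ denotes the group of classes in $H^1(K,-)$
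which are unramified outside $\ell$ and lie in the Bloch--Kato subgroup
$H^1_{\mathrm f}$ at the primes above $\ell$.

Choose a basis of eigenforms of the complement of the Maass space. Let $\mF$ be
the set of its members whose $\T^{\mathrm h}$-eigenvalues are congruent to
those of $F_f$. We consider two hypotheses.
\begin{itemize}
\item[(H1)] Each $F\in\mF$ has a continuous, absolutely irreducible
representation $\rho_F:G_K\to\GL_4(E)$ such that $\tr\rho_F(\Frob_\varpi)$ is
the eigenvalue of $t_\varpi$ for all $\varpi$. It is unramified outside
$2\ell$, and above $\ell$ it is crystalline and short in the sense of
\cite[1.1.2]{DFG}.
\item[(H2)] Either $a(2)^2\not\equiv2^k,2^{k-4}$, or all these $\rho_F$ are
unramified at $1+i$.
\end{itemize}

\begin{thm}\label{selmer}
Assume \textup{(H1)} and \textup{(H2)}. Then $\length_\Oo\Sel(W)\ge r$.
Equivalently, $\ord_\ell\#\Sel(W)^\vee\ge\ord_\ell\#(\Oo/\lambda^r)$.
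\end{thm}

With Corollary \ref{cap} this gives \eqref{main}.

\begin{cor}\label{final}
Under the hypotheses of Theorems \ref{cong} and \ref{selmer},
$\length_\Oo\Sel(W)\ge n$. If $\Lint_1\Lint_2$ is a unit, then
\[
\ord_\ell\#\Sel(W)^\vee\ge\ord_\ell\#\bigl(\Oo/\Lint(\Symm f,k)\bigr).
\]
\end{cor}

\begin{rem}\label{compare}
Hypothesis (H1) is assumed in \cite[Theorems 9.2 and 9.9]{K}. It is stated
there through the normalized Satake parameters, whose sum is the eigenvalue of
$t_\varpi$. (Exchanging $\varpi$ and $\ov\varpi$ in this convention only
replaces $\rho_F$ by its conjugate.) The first alternative in (H2) is the
hypothesis of \cite{K} at $2$. It is printed there with $a(2)$ in place of
$a(2)^2$, but the computation in \cite[Lemma 9.16]{K} leads to the square.
Proposition \ref{unram} below deduces the second alternative from (H1) and
published results, so both readings are covered.
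\end{rem}

\subsection{Proof of Theorem \ref{selmer}}
We may assume that $\mF$ is not empty. Let $\T$ be the image of
$\T^{\mathrm h}$ in $\Oo^{\mF}$, and let $I\subset\T$ be the image of the CAP
ideal. Then $\T/I=\Oo/\lambda^r$. Here $r$ is finite, since otherwise some
$\rho_F$ would have the trace of $\rho_1\oplus\rho_2$.

\begin{lemma}\label{matrix}
In suitable bases, $(\rho_F(\sigma))_{F\in\mF}=
\sm{a_\sigma}{b_\sigma}{c_\sigma}{d_\sigma}$ with blocks in $M_2(E^{\mF})$ that
have the following properties.
\begin{enumerate}
\item The blocks $a_\sigma,d_\sigma$ lie in $M_2(\T)$, and modulo $I$ they are
$\rho_1(\sigma),\rho_2(\sigma)$.
\item The entries of the $b_\sigma$ generate a finite faithful $\T$-module
$\mB$, and the entries of the $c_\sigma$ multiply $\mB$ into $I$.
\item Some element of $\T[G_K]$ acts as $\diag(1,1,0,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin $F_f$ to the index set, with $\rho_{F_f}=\rho_1\oplus\rho_2$. Let $\T^+$
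be the image of $\T^{\mathrm h}$ in $\Oo\times\Oo^{\mF}$. It is local, and its
elements with $F_f$-component zero project onto $I$. Let $\mathcal R$ be the
image of $\T^+[G_K]$ in $M_4(E\times E^{\mF})$. It is finite over $\Oo$. Its
traces lie in $\T^+$, by \eqref{eigen}, (H1) and Chebotarev's theorem.

By the Brauer--Nesbitt theorem, each $\ov\rho_F$ has constituents
$\ov\rho_1,\ov\rho_2$. So $\mathcal R$ modulo its radical is
$M_2(\Oo/\lambda)^2$. Lift the matrix units of this quotient to matrix units
$e_{ij}\in\mathcal R$, with $i,j$ both in $\{1,2\}$ or both in $\{3,4\}$. The
$e_{ii}$ have rank one in every representation. So there are bases in which the
$e_{ij}$ are the standard matrix units, and in which $\rho_{F_f}$ is block
diagonal with blocks $\rho_1,\rho_2$. This gives (3).

For $x\in\mathcal R$ and $i,j$ in the same block,
$x_{ij}=\tr(e_{ji}x)\in\T^+$. This gives (1). For $x,y\in\mathcal R$ and
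$i,i'\le2<j,j'$, the element
$x_{ij}y_{j'i'}=\tr(e_{i'i}xe_{jj'}y)$ lies in $\T^+$ and has $F_f$-component
zero. So it projects into $I$. Finally, $\mB$ is finite because $\mathcal R$
is, and it is faithful because no $\rho_F$ is block triangular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{selmer}]
Let $\phi\in\Hom_\Oo(\mB/I\mB,E/\Oo)$. It takes values in
$\lambda^{-r}\Oo/\Oo$. Since
$b_{\sigma\sigma'}=a_\sigma b_{\sigma'}+b_\sigma d_{\sigma'}$, the map
$z_\phi(\sigma)=\phi(b_\sigma)\rho_2(\sigma)^{-1}$ is a cocycle with values in
$\widetilde W$. It is unramified outside $2\ell$.

\emph{The map $\phi\mapsto[z_\phi]$ is injective.} Suppose that
$\phi(b_\sigma)=\rho_1(\sigma)X-X\rho_2(\sigma)$ for all $\sigma$. Then
$\lambda^rX$ is invariant under $G_K$, hence zero. So the relation can be
written $\phi(b_\sigma)=a_\sigma X-Xd_\sigma$, and it extends linearly to
$\T[G_K]$. At the element in Lemma \ref{matrix}(3) it reads $0=X$. Hence
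$\phi=0$.

\emph{The condition at $\ell$.} Fontaine--Laffaille theory gives the following
\cite[1.1.2 and Proposition 2.2]{DFG}. If a local extension of
$\rho_2/\lambda^r$ by $\rho_1/\lambda^r$ over $\Oo/\lambda^r$ is a subquotient
of a short crystalline representation, then its class maps into
$H^1_{\mathrm f}(K_v,\widetilde W)$. The extension defined by $z_\phi$ is
$(\lambda^{-r}\Oo/\Oo)^2\oplus(\Oo/\lambda^r)^2$, with action
$\sm{\rho_1}{\phi(b)}0{\rho_2}$. By Lemma \ref{matrix}, $\mB^2\oplus\T^2$ is a
stable lattice in $\bigoplus_F\rho_F$, and
\[
(x,y,v)\mapsto(\phi(x)+\lambda^{-r}v,\ y\bmod I)
\]
is an equivariant surjection from $(\mB^2\oplus\T^2)\oplus\rho_1$ onto this
extension. The $\rho_F$ are short by (H1), and $\rho_1,\rho_2$ are short
because $\ell>k$. So the condition holds.

\emph{The condition at $1+i$.} If the $\rho_F$ are unramified there, then
$b_\sigma=0$ on inertia. In any case $z_\phi$ restricts on inertia to a
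Frobenius-equivariant homomorphism $\Z_\ell(1)\to\widetilde W$. This is zero
unless $2$ is an eigenvalue of Frobenius on $\widetilde W[\lambda]$. By
\eqref{at2} the eigenvalues are $1/2$, $a(2)^2/2^{k-1}$ and $2^{k-3}/a(2)^2$.
Under the first alternative in (H2), none of them is $2$.

We have now shown that $\length\Sel(\widetilde W)\ge\length\mB/I\mB$. As $\mB$
is faithful, its Fitting ideal over $\T$ is zero. So the Fitting ideal of
$\mB/I\mB$ over $\Oo/\lambda^r$ is zero, which means that
$\length\mB/I\mB\ge r$.

It remains to see that $\Sel(E/\Oo(-1))=0$. Since
$H^1_{\mathrm f}(K_v,E(-1))=0$ for $v\mid\ell$, the classes in this group are
locally trivial above $\ell$. By Poitou--Tate duality its dual embeds in
$H^2(\OK[1/\ell],\Oo(2))$. By theorems of Tate \cite{Ta73,Ta76}, this last
group is $K_2(\Z[i])\otimes\Oo$, and $K_2(\Z[i])=0$.
\end{proof}

\subsection{The prime $2$}\label{two}
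Nothing above depends on this subsection. It shows that (H2) can be omitted if
one uses Mok's endoscopic classification \cite{Mok}, which carries the same
provisos as the work of Arthur that it follows. This matters only when
$a(2)^2\equiv2^k$ or $2^{k-4}$, a case which the argument of \cite{K} does not
reach.

\begin{prop}\label{unram}
Under \textup{(H1)}, each $\rho_F$ with $F\in\mF$ is unramified at $1+i$.
\end{prop}

\begin{proof}
Let $\Pi$ be an irreducible constituent of the automorphic representation
generated by $F$. By \cite[Theorems 2.5.1 and 2.5.2]{Mok}, $\Pi$ lies in the
packet of a parameter built from conjugate self-dual cuspidal representations
of general linear groups over $K$. These are regular algebraic up to twist,
because $\Pi_\infty$ has regular integral infinitesimal character. So they have
Galois representations. As $\rho_F$ is irreducible, the parameter is a single
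cuspidal representation $\Pi'$ of $\GL_4$.

By \cite[Theorems 1.1 and 1.2]{Ca}, $\Pi'_{1+i}$ is tempered, and $\rho_F$ is
unramified at $1+i$ if $\Pi'_{1+i}$ is. Thus $\Pi_2$ is tempered, with base
change $\Pi'_{1+i}$. It has a vector fixed by the special maximal compact
subgroup $\U(2,2)(\Z_2)$. All parameters of the Iwahori--Hecke algebra of
$\U(2,2)(\Q_2)$ equal $2$, so the spherical Plancherel measure is supported on
the unitary unramified principal series \cite[Theorem 5.1.2]{Mac}. Hence
$\Pi_2$ is a constituent of such a principal series, and its base change is
unramified.
\end{proof}

\end{document}
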